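\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\al}{\bar\alpha}
\newcommand{\be}{\bar\beta}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An exact formula for the shifted fourth moment]{An exact formula for the shifted fourth moment of modular form $L$-functions of a single weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For cusp forms of level one and one fixed weight, we show that the shifted fourth moment of $L$-functions minus its conjectured main term is exactly an explicit transform of the same difference for one dual moment. This removes the error term, the auxiliary cutoff and the restriction to small shifts from a theorem of Balkanova and Frolenkov. We deduce the asymptotic formula at the central point for almost all intervals of weights whose length tends to infinity, and an essentially optimal mean square bound for the error term in Kuznetsov's asymptotic formula.
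\end{abstract}

\maketitle

\section{Introduction}

Let $H_{2k}$ be the Hecke basis of cusp forms of weight $2k$ and level one, and let $\omega_f$ be the harmonic weights. For $\al=(\alpha_1,\dots,\alpha_4)$ put
\[
\M_4(k;\al):=\sum_{f\in H_{2k}}\omega_f\LL_f(\al),\qquad \LL_f(\al):=\prod_{j=1}^4L_f(1/2+\alpha_j).
\]
Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predict the main term
\begin{equation}\label{MT}
\MT_4(k;\al):=\sum_{\varepsilon_1,\dots,\varepsilon_4=\pm1}\zeta_7(\varepsilon_1\alpha_1,\dots,\varepsilon_4\alpha_4)\prod_{\varepsilon_j=-1}(-1)^kX_k(\alpha_j),
\end{equation}
where
\[
\zeta_7(\al):=\frac{\prod_{i<j}\zeta(1+\alpha_i+\alpha_j)}{\zeta(2+\alpha_1+\dots+\alpha_4)},\qquad X_k(\alpha):=(2\pi)^{2\alpha}\frac{\Gamma(k-\alpha)}{\Gamma(k+\alpha)}.
\]
For sufficiently small shifts, Balkanova and Frolenkov \cite[Theorem 1.1]{BF} expressed $\M_4-\MT_4$, up to $O(k^{-1+\epsilon})$, through four dual moments over the full spectrum. Their weights depend on an auxiliary cutoff function. We prove an identity with one dual moment, no cutoff and no error term.

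By a \emph{type} $\sigma$ we mean either a pair $(t,\rho)$, with $t$ real and taken up to sign and $\rho\in\mathbb Z/2$, or a symbol $D_m$ with $m\ge1$, for which we set $it=m-1/2$ and $\rho=0$. An automorphic form $g$ has type $\sigma_g=D_m$ if $g\in H_{2m}$. It has type $(t,\rho)$ if it has spectral parameter $t$ and parity $(-1)^\rho$. The spectral measure $d\omega(g)$ and the Plancherel measure $d\mu(\sigma)$ are written out in Section \ref{sec:prel}. For $\delta\in\mathbb Z/2$ let
\begin{gather*}
\gamma_\delta(z):=(2\pi)^{-z}\Gamma(z)\bigl(e^{\pi iz/2}+(-1)^\delta e^{-\pi iz/2}\bigr),\\
\gamma_\delta(z,\sigma):=\gamma_{\delta+\rho}(z+it)\gamma_{\delta+\rho}(z-it),\qquad X_\sigma(\alpha):=\gamma_0(1/2-\alpha,\sigma).
\end{gather*}
Then $X_{D_k}=(-1)^kX_k$, and we define $\MT_4(\sigma;\al)$ by \eqref{MT} with $X_\sigma$ in place of $(-1)^kX_k$. The dual shifts are
\[
\beta_j:=A-\alpha_j,\qquad A:=(\alpha_1+\dots+\alpha_4)/2,
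\]
and the kernel is
\begin{equation}\label{Wdef}
\W(\sigma,\sigma';\al):=\sum_{\delta}\int\gamma_\delta(z-A,\sigma)\gamma_\delta(z,\sigma')\prod_{j=1}^4\gamma_\delta(\tfrac12+\beta_j-z)\frac{dz}{16\pi i}.
\end{equation}
The contour runs upwards, with the poles of the first two factors on its left and those of the last four on its right.

\begin{thm}\label{thm:main}
Let $k\ge6$. In the region $|\Re\beta_j|<1/2$ one has the identity of meromorphic functions
\begin{multline}\label{main}
\M_4(k;\al)-\MT_4(k;\al)=\int\W(D_k,\sigma_g;\al)\LL_g(\be)\,d\omega(g)\\
-\int\W(D_k,\sigma;\al)\MT_4(\sigma;\be)\,d\mu(\sigma).
\end{multline}
Both integrals converge absolutely, and
\begin{equation}\label{decay}
\W(D_k,\sigma;\al)\ll_{k,\al,\epsilon}(1+|t|)^{2\Re A-2k+\epsilon}.
\end{equation}
The last integral in \eqref{main} equals the sum of the eight terms of \eqref{MT} with $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4=1$.
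\end{thm}

\begin{rem}
The set $H_{2k}$ is empty for $k<6$, and the imaginary parts of the shifts are arbitrary. Corollary \ref{cor:wide} gives the formula in a larger region which, with the functional equation, covers the whole critical strip.
\end{rem}

At $\al=0$ we omit the shifts and write
\[
E(k):=\M_4(k)-\MT_4(k),\qquad\Delta(k):=\sum_{j\le k}E(j).
\]
Both terms of $E(k)$ vanish for odd $k$, while $\MT_4(k)\asymp\log^6k$ for large even $k$.

\begin{thm}\label{thm:ms}
For $K\ge2$ and $1\le G\le K$ one has
\begin{equation}\label{ms}
\sum_{K<k\le2K}\Bigl|\sum_{k<j\le k+G}E(j)\Bigr|^2\ll_\epsilon G^\epsilon K\log^{12}K.
\end{equation}
In particular, if $G\to\infty$ arbitrarily slowly with $K$, then
\[
\sum_{k<j\le k+G}\M_4(j)\sim\sum_{k<j\le k+G}\MT_4(j)
\]
for all but $o(K)$ integers $k\in(K,2K]$.
\end{thm}

The case $G=1$ gives $\sum_{k\le K}\M_4(k)^2\ll K\log^{12}K$, which is the true order of magnitude. Humphries and Khan \cite{HK} obtained $K^{1+\epsilon}$, following Jutila's work \cite{J2} on Maass forms.

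Kuznetsov's asymptotic formula \cite[Theorem 1.2]{BF}, whose Maass form analogue is due to Ivi\'c \cite{Iv}, amounts to $\Delta(K)\ll K^{1/2+\epsilon}$. In mean square the correct exponent is zero.

\begin{cor}\label{cor:Delta}
One has
\[
\sum_{k\le K}\Delta(k)^2\ll K^{1+\epsilon},\qquad\Delta(K)\ll K^{1/3+\epsilon}.
\]
There is no constant $c$ such that $\sum_{k\le K}|\Delta(k)-c|^2=o(K)$.
\end{cor}

The exponent $1/3$ is implicit in the short interval estimates of \cite{J1,BF}, and we do not claim it as new. We do not prove the conjecture $E(k)=o(\log^6k)$, even for almost all $k$. For all $k$ it would imply $L_f(1/2)\ll k^{1/4+\epsilon}$. For almost all $k$ it would follow from any $o(1)$ saving in \eqref{ms} at $G=1$.

The arithmetic part of the proof is that of Kuznetsov \cite{Ku} and Motohashi \cite{M2}: a trace formula, two applications of Voronoi summation, and a second trace formula. We arrange it as Blomer, Li and Miller do in \cite{BLM}, where kernels like \eqref{Wdef} appear for Maass forms. The test function of a single weight decays too slowly for the second trace formula. This obstacle was avoided in \cite{HK} by specially constructed averages, and in \cite{BF} by a cutoff. Our observation is that the slowly decaying part of the dual test function agrees, to any order, with a finite combination of Bessel functions $J_{2m-1}$. That part can be treated by the Petersson formula. Yang \cite{Y} has proved a general exact reciprocity over number fields, with weights produced by test vectors; we are not aware of a single weight formula derived from it.

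The main terms are identified by a symmetry of \eqref{Wdef}. It is of the same kind as the classical transformations of balanced ${}_4F_3$ series and the Weyl group symmetries of $6j$ symbols in \cite{VW}. For Theorem \ref{thm:ms} we use the idea of Jutila's recursion \cite{J2}, with an estimate for the dual moment that loses no logarithms.

\section{Notation and preliminaries}\label{sec:prel}

As in \cite{BF,M1}, let $\omega_f=\Gamma(2k-1)(4\pi)^{1-2k}/\langle f,f\rangle$. Let $u_j$ be the orthonormal Hecke--Maass cusp forms, with weights $\omega_j=|\rho_j(1)|^2/\cosh\pi t_j$. Let $\mathrm{Eis}_t$ be the Eisenstein series, which has type $(t,0)$ and $L$-function $\zeta(s+it)\zeta(s-it)$. Define
\begin{align*}
\int F\,d\omega&:=\sum_j\omega_jF(u_j)+\frac1\pi\int_\R\frac{F(\mathrm{Eis}_t)\,dt}{|\zeta(1+2it)|^2}+\sum_m\frac{2m-1}{\pi^2}\sum_{f\in H_{2m}}\omega_fF(f),\\
\int h\,d\mu&:=\frac1{2\pi^2}\sum_\rho\int_\R h(t,\rho)\,t\tanh(\pi t)\,dt+\sum_{m\ge1}\frac{2m-1}{\pi^2}h(D_m).
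\end{align*}
Both measures give mass $O(T^2)$ to the set $|t|\le T$, for $T\ge1$.

One has $\gamma_\delta(z)\gamma_\delta(1-z)=(-1)^\delta$ and $\zeta(1-z)=\gamma_0(z)\zeta(z)$. Also $\gamma_0(1)=0$, and $\gamma_0(z)\sim2/z$ as $z\to0$. Further, $X_\sigma(\alpha)X_\sigma(-\alpha)=1$, and $\gamma_\delta(z,D_m)=(-1)^mX_m(1/2-z)$ for both $\delta$. As $\Im z\to\pm\infty$ in a vertical strip, Stirling's formula gives
\begin{equation}\label{stir}
\gamma_\delta(z+b)\sim(\mp1)^\delta\gamma_0(z)\Bigl(\frac{\mp iz}{2\pi}\Bigr)^b\Bigl(1+\sum_{n\ge1}c_n(b)z^{-n}\Bigr),
\end{equation}
where $c_n(b)$ depends neither on $\delta$ nor on the sign. Away from the poles,
\begin{equation}\label{gbound}
\gamma_\delta(z)\ll(1+|z|)^{\Re z-\frac12},\quad\gamma_\delta(z,\sigma)\ll\bigl((1+|z+it|)(1+|z-it|)\bigr)^{\Re z-\frac12}.
\end{equation}

Let $\MT_4^\pm$ be the part of $\MT_4$ with $\prod\varepsilon_j=\pm1$. Near $\al=0$ each pole cancels against that of a term differing in two signs, so both parts are holomorphic there. Averaging over the torus $|\alpha_j|=2^j/(100\log(3+|t|))$ gives
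\begin{equation}\label{MTbound}
\MT_4^\pm(\sigma;0)\ll\log^6(3+|t|).
\end{equation}

Define Bessel kernels on $\R^\times$ as follows. For $\sigma=(t,\rho)$ and $y>0$,
\begin{equation}\label{bessel}
\begin{split}
j_\sigma(y^2)&:=\frac{\pi i\,(J_{2it}-J_{-2it})(4\pi y)}{\sinh\pi t}=2\int_\R\cos(4\pi y\cosh\xi)e^{2it\xi}d\xi,\\
j_\sigma(-y^2)&:=4(-1)^\rho\cosh(\pi t)K_{2it}(4\pi y)\\
&=2(-1)^\rho\int_\R\cos(4\pi y\sinh\xi)e^{2it\xi}d\xi,\\
j_{D_m}(y^2)&:=2\pi(-1)^mJ_{2m-1}(4\pi y)\\
&=4(-1)^m\int_0^{\pi/2}\sin(4\pi y\sin\theta)\sin((2m-1)\theta)\,d\theta,
\end{split}
\end{equation}
and $j_{D_m}(-y^2):=0$. Write $d^\times x=dx/|x|$. The \emph{Mellin transform} of $\phi$ is the pair of functions $\int_{\R^\times}\phi(x)\sgn^\delta(x)|x|^zd^\times x$. That of $j_\sigma$ is $\gamma_\delta(z,\sigma)$, for $0<\Re z<1/4$. Put
\[
\check\phi(\sigma):=\frac14\int_{\R^\times}j_\sigma(x)\phi(x)\,d^\times x.
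\]

The next lemma collects the Petersson formula, the Kuznetsov formulas \cite[Theorems 2.3, 2.5]{M1}, and the Sears--Titchmarsh and Kontorovich--Lebedev inversions \cite[Appendix B]{Iw}.

\begin{lem}\label{lem:classical}
Suppose that either $\phi=j_{D_r}$ with $r\ge3$ and $e_0=1$, or $\phi\in C^4(\R^\times)$ with $x^j\phi^{(j)}(x)\ll\min(|x|,|x|^{-1})^{7/4}$ for $j\le4$ and $e_0=0$. Then $\phi=\int\check\phi(\sigma)j_\sigma\,d\mu(\sigma)$, and for $m,n\ge1$
\[
\int\check\phi(\sigma_g)\lambda_g(m)\lambda_g(n)\,d\omega(g)=e_0\mathbf 1_{m=n}+\sum_\pm\sum_{c\ge1}\frac{S(m,\pm n;c)}c\phi\Bigl(\pm\frac{mn}{c^2}\Bigr).
\]
In the first case $\check\phi$ is $\pi^2/(2r-1)$ times the indicator function of $D_r$.
\end{lem}

Let $e(x)=e^{2\pi ix}$. For $(a,c)=1$ the Estermann function
\[
\E_\delta(w_1,w_2;a/c):=\sum_{n_1,n_2\ge1}\frac{e(an_1n_2/c)+(-1)^\delta e(-an_1n_2/c)}{2n_1^{w_1}n_2^{w_2}}
\]
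is entire for $\delta=1$. For $\delta=0$ it has a simple pole at $w_1=1$ with residue $c^{-w_2}\zeta(w_2)$, and symmetrically at $w_2=1$. By \cite[Lemma 3.7]{M1},
\begin{multline}\label{ester}
\E_\delta(w_1,w_2;a/c)=(-1)^\delta c^{1-w_1-w_2}\gamma_\delta(1-w_1)\gamma_\delta(1-w_2)\\ \times\E_\delta(1-w_1,1-w_2;\bar a/c).
\end{multline}
We also use Ramanujan's identities
\begin{equation}\label{ram}
\sum_c\frac{S(n,0;c)}{c^{1+s}}=\frac{\sum_{d|n}d^{-s}}{\zeta(1+s)},\quad\sum_{n_1n_2=n_3n_4}\prod_jn_j^{-w_j}=\frac{\prod_{i\le2<j}\zeta(w_i+w_j)}{\zeta(w_1+\dots+w_4)}.
\end{equation}

\section{Special functions}

By \eqref{gbound}, the integrand in \eqref{Wdef} is $O(|z|^{-2})$ in vertical strips. Hence $\W$ is meromorphic in $\al$ and in the complexified parameters $t,t'$ of $\sigma,\sigma'$. It is symmetric in the $\alpha_j$. Note that $\beta_1+\beta_2=\alpha_3+\alpha_4$, and similarly for the other pairs. In particular,
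\begin{equation}\label{z7}
\zeta_7(\al)=\zeta_7(\be).
\end{equation}

\begin{lem}\label{lem:sym}
Let $\al^*=(\alpha_1,\alpha_2,-\alpha_4,-\alpha_3)$, so that the dual shifts of $\al^*$ are $\be^*=(-\beta_2,-\beta_1,\beta_3,\beta_4)$. Then
\begin{equation}\label{sym}
X_{\sigma'}(\beta_1)X_{\sigma'}(\beta_2)\W(\sigma,\sigma';\al)=X_\sigma(\alpha_3)X_\sigma(\alpha_4)\W(\sigma,\sigma';\al^*).
\end{equation}
\end{lem}

\begin{proof}
By meromorphic continuation we may take $t,t'$ real and $\al$ purely imaginary. Let $\chi(u)=\sgn^\rho(u)|u|^{it}$. For $\Re b=0$ and $0<\Re z<1/2$, splitting the integral below at $0$ and $-1$ into three beta integrals gives
\[
\frac{\gamma_{\delta+\rho}(z+it)\gamma_\delta(\frac12+b-z)}{\gamma_\rho(\frac12+b+it)}=\int_{\R^\times}\chi\Bigl(\frac u{1+u}\Bigr)\frac{\sgn^\delta(u)|u|^z}{|1+u|^{1/2+b}}\,d^\times u.
\]
By convolution, $\gamma_\delta(z,\sigma)\gamma_\delta(\frac12+b_1-z)\gamma_\delta(\frac12+b_2-z)$ is the Mellin transform of
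\begin{multline*}
F_\sigma(x;b_1,b_2):=\gamma_\rho(\tfrac12+b_1+it)\gamma_\rho(\tfrac12+b_2-it)\\
\times\int_\R\chi\Bigl(\frac{u(u+x)}{x(1+u)}\Bigr)\frac{|u|^{b_2-1/2}\,du}{|1+u|^{1/2+b_1}|u+x|^{1/2+b_2}}.
\end{multline*}
The substitution $u\mapsto-(u+x)/(u+1)$ preserves the argument of $\chi$ and yields Euler's transformation
\[
X_\sigma(b_1)X_\sigma(b_2)F_\sigma(x;b_1,b_2)=|1-x|^{-b_1-b_2}F_\sigma(x;-b_1,-b_2).
\]
The Mellin transform of $F_\sigma$ is $O(1/|z|)$, so Parseval's identity applies:
\[
\W(\sigma,\sigma';\al)=\frac14\int_{\R^\times}F_{\sigma'}(x;\beta_1,\beta_2)F_\sigma(1/x;-\alpha_3,-\alpha_4)|x|^A\,d^\times x.
\]
Apply Euler's transformation to both factors. The powers of $|1-x|$ cancel, and $A$ becomes $A-\alpha_3-\alpha_4$. This is \eqref{sym}.
\end{proof}

Let $\sigma_j$ denote the complex type $(t,0)$ with $it=1/2-\beta_j$.

\begin{lem}\label{lem:value}
One has $4\W(\sigma,\sigma_j;\al)=\prod_{i\ne j}\gamma_0(\beta_i+\beta_j)X_\sigma(\alpha_i)$.
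\end{lem}

\begin{proof}
Let $j=1$ and let $\al$ be generic. In \eqref{sym} take $\sigma'=(t',0)$ with $it'=1/2-\beta_1-s$, and let $s\to0$. The left-hand side is
\[
\gamma_0(s)\gamma_0(1-2\beta_1)\gamma_0(\beta_1-\beta_2)\gamma_0(1-\beta_1-\beta_2)\W(\sigma,\sigma_1;\al)+O(1).
\]
In $\W(\sigma,\sigma';\al^*)$ the contour is pinched only for $\delta=0$, between $z=it'$ and $z=1/2-\beta_1$. Taking the residue at $z=it'$, we see that this kernel is
\[
\tfrac14\gamma_0(s)\gamma_0(1-2\beta_1)\gamma_0(\beta_1-\beta_2)\gamma_0(\beta_1+\beta_3)\gamma_0(\beta_1+\beta_4)X_\sigma(\alpha_2)+O(1).
\]
Comparing the polar parts proves the lemma.
\end{proof}

\section{A trace formula for slowly decaying test functions}

Let $a,b>0$. We call a pair $\Phi=(\Phi_0,\Phi_1)$ \emph{admissible} in the strip $-a<\Re z<b$ if it is holomorphic there and, locally uniformly in $\Re z$, has an asymptotic expansion
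\[
\Phi_\delta(z)\sim\gamma_0(z)^2\sum_{n\ge0}e_n(\Phi)z^{-n},\qquad|\Im z|\to\infty,
\]
whose coefficients depend neither on $\delta$ nor on the sign of $\Im z$. By \eqref{stir}, $\gamma_\delta(z,D_m)$ is admissible in $\Re z>1/2-m$, with $e_0=1$. Put
\begin{equation}\label{check}
\check\Phi(\sigma):=\frac1{16\pi i}\sum_\delta\int_{(c)}\Phi_\delta(-z)\gamma_\delta(z,\sigma)\,dz,\qquad0<c<a.
\end{equation}
If $\Phi$ is the Mellin transform of $\phi$, then $\check\Phi=\check\phi$ by Parseval's identity. Write $S_\delta(m,n;c)=\frac12(S(m,n;c)+(-1)^\delta S(m,-n;c))$.

\begin{lem}\label{lem:trace}
If $\Phi$ is admissible, then $\check\Phi(\sigma)\ll(1+|t|)^{-1-2b+\epsilon}$. If moreover $a,b>7/4$, then
\begin{equation}\label{inv}
\int\check\Phi\,d\mu=e_0(\Phi),\quad\int\check\Phi(\sigma)\gamma_\delta(u,\sigma)\,d\mu(\sigma)=\Phi_\delta(u)\quad(0<\Re u<1),
\end{equation}
and
\begin{multline}\label{trace}
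\int\check\Phi(\sigma_g)\lambda_g(m)\lambda_g(n)\,d\omega(g)=e_0(\Phi)\mathbf 1_{m=n}\\
+\sum_\delta\frac1{2\pi i}\int_{(-3/4)}\Phi_\delta(z)\sum_c\frac{S_\delta(m,n;c)}{c^{1-2z}(mn)^z}\,dz.
\end{multline}
\end{lem}

\begin{proof}
Fix an integer $r_0>a+3$ and a large integer $N$. The functions
\[
\frac{\gamma_\delta(z,D_r)}{\gamma_\delta(z,D_{r_0})}=\prod_{r_0\le j<r}\frac{z+j-1/2}{z-j-1/2},\qquad r_0\le r\le r_0+N,
\]
are linearly independent, as each has a new pole. They therefore span all quotients $P(z)/\prod_{r_0\le j<r_0+N}(z-j-1/2)$ with $\deg P\le N$. The first $N+1$ coefficients of such a quotient at infinity can be prescribed. By admissibility we obtain
\begin{equation}\label{decomp}
\Phi_\delta(z)=\sum_rc_r\gamma_\delta(z,D_r)+\Phi_\delta^*(z),\qquad\Phi^*_\delta(z)\ll(1+|z|)^{2\Re z-N-2},
\end{equation}
with $\sum_rc_r=e_0(\Phi)$.

The finite sum contributes to $\check\Phi$ at finitely many types only. For $\Phi^*$ and large $|t|$, move the contour in \eqref{check} to $\Re z=-b+\epsilon/2$. Any poles crossed have imaginary part $\pm t$ and contribute $O(|t|^{-N+O(1)})$. The new integral is $O(|t|^{-1-2b+\epsilon})$ by \eqref{gbound}. This proves the first assertion.

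If $a,b>7/4$, Lemma \ref{lem:classical} applies to the inverse Mellin transform of each term in \eqref{decomp}, and \eqref{trace} follows. By \eqref{gbound} and Plancherel's theorem, the functions $|x|^{1/8}j_\sigma(x)$ are bounded in $L^2(d^\times x)$. We may thus take the Mellin transform of the inversion formula under the integral sign. This gives the second identity in \eqref{inv} for $\Re u=1/8$, and then for $0<\Re u<1$ by continuation. Finally, divide it by $\gamma_0(u)^2$ and let $u\to1/2+i\infty$. Since $|\gamma_\delta(u,\sigma)|=1$ on $\Re u=1/2$, dominated convergence gives the first identity.
\end{proof}

In the applications below, these estimates hold locally uniformly in $\al$.

\section{Reduction of the fourth moment to the dual moment}

Let $\Phi$ be admissible in $\Re z>-11/2$. For $-1/2<\Re\beta_j<2$ define
\begin{equation}\label{Psi}
\Psi_\delta(z):=\Phi_\delta(-z-A)\prod_{j=1}^4\gamma_\delta(\tfrac12+\beta_j+z).
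\end{equation}
We have $\gamma_0(-z-A)=1/\gamma_0(1+z+A)$ and $\sum_j(1/2+\beta_j)=2+2A$. So when \eqref{stir} is applied to \eqref{Psi}, the powers of $\mp iz/2\pi$ and the signs cancel. Hence $\Psi$ is admissible in
\[
-1/2-\min_j\Re\beta_j<\Re z<11/2-\Re A,
\]
and $e_0(\Psi)=e_0(\Phi)$. Let $\al^{(j)}$ denote $\al$ with the sign of $\alpha_j$ changed.

\begin{lem}\label{lem:rec}
If the $\alpha_j$ are distinct and their real parts are close to $3/2$, then
\begin{equation}\label{rec}
\int\check\Phi(\sigma_g)\LL_g(\al)\,d\omega=\sum_j\Phi_0(\tfrac12-\alpha_j)\zeta_7(\al^{(j)})+\int\check\Psi(\sigma_g)\LL_g(\be)\,d\omega.
\end{equation}
\end{lem}

\begin{proof}
Put $Q=\zeta(1+\alpha_1+\alpha_2)\zeta(1+\alpha_3+\alpha_4)$, which is unchanged when $\al$ is replaced by $\be$. The Hecke relations give
\[
\LL_g(\al)=Q\sum_{n_1,\dots,n_4}\lambda_g(n_1n_2)\lambda_g(n_3n_4)\prod_jn_j^{-1/2-\alpha_j}.
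\]
Let $w_j=1/2+\alpha_j+z$. By \eqref{trace} and \eqref{ram}, the left-hand side of \eqref{rec} equals $e_0(\Phi)\zeta_7(\al)+I(\Phi,\al)$, where $I(\Phi,\al)$ is the absolutely convergent expression
\[
\sum_{\delta,c}\frac Q{2\pi i}\int_{(-3/4)}\Phi_\delta(z)c^{2z-1}\sum_{\substack{a\bmod c\\(a,c)=1}}\E_\delta(w_1,w_2;a/c)\E_\delta(w_3,w_4;\bar a/c)\,dz.
\]
For each $c$, move the contour to $\Re z=3/4-\Re A$. This is allowed because the integrand is $O_c(|z|^{-2})$ in the strip, by \eqref{ester} and the Phragm\'en--Lindel\"of principle. On the new line apply \eqref{ester} to both factors and replace $z$ by $-z-A$. The sum of the resulting integrals is $I(\Psi,\be)$.

The poles crossed are $z=1/2-\alpha_j$, for $\delta=0$. The one with $j=1$ contributes $\Phi_0(1/2-\alpha_1)$ times
\[
Q\,\zeta(1-\alpha_1+\alpha_2)\sum_c\sum_{(a,c)=1}\frac{\E_0(1-\alpha_1+\alpha_3,1-\alpha_1+\alpha_4;a/c)}{c^{1+\alpha_1+\alpha_2}}.
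\]
Here $\E_0\ll c^{1/2}$, as one sees by writing it in terms of Hurwitz zeta functions, so the series converges locally uniformly. By \eqref{ram} the expression equals $\zeta_7(\al^{(1)})$ when $\Re\alpha_3,\Re\alpha_4>\Re\alpha_1$, and hence in general.

The $\Re\beta_j$ are also close to $3/2$, so \eqref{trace} applies to $\Psi$. It shows that $I(\Psi,\be)$ is the last integral in \eqref{rec} minus $e_0(\Psi)\zeta_7(\be)$. The two diagonal terms cancel by \eqref{z7}.
\end{proof}

\begin{lem}\label{lem:cont}
The last integral in \eqref{rec} converges absolutely when $-1/2<\Re\beta_j<2$ and $\Re\beta_j\ne1/2$. Its meromorphic continuation from $\Re\beta_j=3/2$ to $0<\Re\beta_j<2$ is the same integral plus
\[
4\sum_{\Re\beta_j<1/2}\check\Psi(\sigma_j)Z_j(\be),\qquad Z_j(\be):=\frac{\prod_{i\ne j}\zeta(1+\beta_i-\beta_j)\zeta(\beta_i+\beta_j)}{\zeta(2-2\beta_j)}.
\]
\end{lem}

\begin{proof}
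By Lemma \ref{lem:trace} and the convexity bound, the integrand is $O((1+|t|)^{B+\epsilon})$, where $B=\sum_j\max(\Re\beta_j,1/2)-12<-4$. In particular, the cuspidal parts are holomorphic.

By \eqref{check}, $\check\Psi(t,0)$ is even and holomorphic for $|\Im t|<1/2+\min_j\Re\beta_j$. The continuous part is
\[
\frac1{\pi i}\int_{(0)}\check\Psi(-i\xi,0)\frac{\prod_j\zeta(\frac12+\beta_j+\xi)\zeta(\frac12+\beta_j-\xi)}{\zeta(1+2\xi)\zeta(1-2\xi)}\,d\xi.
\]
As $\Re\beta_j$ decreases through $1/2$, the poles $\xi=\pm(1/2-\beta_j)$ cross the contour in opposite directions. Deform the contour near them, avoiding the zeros of the denominator, and restore it after the crossing. The integrand is even, so this adds four times its residue at $1/2-\beta_j$. That residue is $\check\Psi(\sigma_j)Z_j(\be)$.
\end{proof}

Lemma \ref{lem:value} and the functional equation of $\zeta$ give
\begin{equation}\label{three}
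4\W(\sigma,\sigma_j;\al)Z_j(\be)=\zeta_7(-\al^{(j)})\prod_{i\ne j}X_\sigma(\alpha_i).
\end{equation}

\begin{cor}\label{cor:wide}
For $k\ge6$, $-1/2<\Re\beta_j<2$ and $\Re\beta_j\ne1/2$ one has
\begin{multline*}
\M_4(k;\al)=\sum_j\zeta_7(\al^{(j)})X_{D_k}(\alpha_j)+\sum_{\Re\beta_j<1/2}\zeta_7(-\al^{(j)})\prod_{i\ne j}X_{D_k}(\alpha_i)\\
+\int\W(D_k,\sigma_g;\al)\LL_g(\be)\,d\omega(g).
\end{multline*}
\end{cor}

\begin{proof}
Take $\Phi_\delta(z)=\gamma_\delta(z,D_k)$. The left-hand side of \eqref{rec} is then the entire function $\M_4(k;\al)$, and $\check\Psi(\sigma)=\W(D_k,\sigma;\al)$. Apply Lemmas \ref{lem:rec} and \ref{lem:cont}, insert \eqref{three}, and continue to $\Re\beta_j>-1/2$.
\end{proof}

The condition $-1/2<\Re\beta_j<2$ holds whenever $0\le\Re\alpha_j<1$. The case $\Re\beta_j=1/2$ is obtained by taking limits.

\section{Proof of Theorem \ref{thm:main}}

Let $\Phi_\delta(z)=\gamma_\delta(z,D_k)$. Then $\Psi$ is admissible up to $\Re z=k-1/2-\Re A$, so Lemma \ref{lem:trace} gives \eqref{decay}. Absolute convergence follows from Lemma \ref{lem:cont} and \eqref{gbound}. For $|\Re\beta_j|<1/2$ the explicit terms of Corollary \ref{cor:wide} add up to $\MT_4^-(k;\al)$. It remains to show that the last integral in \eqref{main} is $\MT_4^+(k;\al)$.

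For $J\subset\{1,2,3,4\}$ put
\[
I_J(\al):=\int\W(D_k,\sigma;\al)\prod_{j\in J}X_\sigma(\beta_j)\,d\mu(\sigma).
\]
The identities \eqref{inv} hold for $\Psi$ when the $\Re\beta_j$ are close to $3/2$. By continuation they hold for $-1/2<\Re\beta_j<2$. Thus $I_\emptyset=1$, and $I_{\{j\}}=\Psi_0(1/2-\beta_j)=0$ because $\gamma_0(1)=0$.

Our region is stable under $\al\mapsto\al^*$, so Lemma \ref{lem:sym} yields
\[
I_{\{1,2\}\cup J}(\al)=X_{D_k}(\alpha_3)X_{D_k}(\alpha_4)I_J(\al^*),\qquad J\subset\{3,4\}.
\]
By symmetry in the indices, we conclude that
\[
I_J=0\ \ (|J|\text{ odd}),\quad I_J=\prod_{j\notin J}X_{D_k}(\alpha_j)\ \ (|J|=2),\quad I_{\{1,2,3,4\}}=\prod_jX_{D_k}(\alpha_j).
\]
By \eqref{z7}, the accompanying factors are $\zeta_7(\pm\be)=\zeta_7(\pm\al)$ and, up to permuting the indices, $\zeta_7(\be^*)=\zeta_7(\al^*)$. These are exactly the eight terms of $\MT_4^+(k;\al)$. \qed

\section{Analysis of the dual moment at the central point}

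From now on $\al=0$ in \eqref{Psi}. Define a positive measure $\mm$ on types as the image of $L_g(1/2)^4d\omega(g)$ plus $|\MT_4(\sigma;0)|\,d\mu(\sigma)$. Let $\mm_n$ be the mass of the set $n\le|t|<n+1$.

We know a priori that $\mm_n\ll(1+n)^{4/3+\epsilon}$. For Maass forms this is contained in \cite{J1}, and for holomorphic forms in \cite[Theorem 1.3]{BF}. For the continuous spectrum it follows from Weyl's bound. Fix $0<\kappa\le1$ and put $\ell(T)=\log^6(2T)+\kappa T^{2/5}$. Then
\[
S:=\sup_{T\ge1}\frac{(\sum_{n<T}\mm_n^2)^{1/2}}{T^{3/2}\ell(T)}
\]
is finite. Let $0<\eta\le1/8$. Implied constants below may depend on $\eta$, but never on $\kappa$.

\begin{lem}\label{lem:key}
Suppose that $\phi$ is supported on one half-line, where
\[
\phi(\pm y^2)=\int_0^1f(v)\sin(4\pi yv)\,dv,\qquad f\in C^1[0,1],\quad f(1)=0,
\]
and that its Mellin transform $\Phi$ is admissible in $\Re z>-11/2$. If $R\ge1$ and
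\[
\int_0^1|f|^2v^{1-4\eta}dv\ll N^2,\qquad\int_0^1|f'|^2v^{3-4\eta}dv\ll R^2N^2,
\]
then $\int|\check\Psi|\,d\mm\ll S\,\ell(R)R^{1/2}N$.
\end{lem}

\begin{proof}
Let $F(z)=\int_0^1f(v)v^{-2z}dv$ and $x=\Re z$. Integrating for $-1/2<x<0$ and continuing to $x<1/2$, we find
\[
\Phi_\delta(z)=2(\pm1)^\delta(4\pi)^{-2z}\Gamma(2z)\sin(\pi z)F(z).
\]
So on the three lines $x=\eta,\,-1/4,\,-3/4$,
\begin{equation}\label{Psibound}
\Psi_\delta(-z)=\Phi_\delta(z)\gamma_\delta(\tfrac12-z)^4\ll|z|^{-2x-1/2}|F(z)|.
\end{equation}
On each of them, Plancherel's theorem and an integration by parts give $\|F\|_2\ll N$ and $\|zF\|_2\ll RN$. Square integrability on $x=-3/4$ forces $e_0(\Psi)=e_1(\Psi)=0$. Hence the inverse Mellin transform $\psi$ of $\Psi$ can be computed on any of the three lines.

For either sign let $C(v)=\int_0^\infty\psi(\pm y^2)e(2yv)\,dy/y$. Plancherel's theorem, applied to this Fourier integral and then on the line $x=1/4-j/2$, gives
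\begin{equation}\label{C1}
\|C^{(j)}\|_{L^2(\R)}\ll R^{j-1}N,\qquad j=1,2.
\end{equation}
Next,
\[
C(v)=\frac1{4\pi i}\int_{(\eta)}(\Psi_0\pm\Psi_1)(-z)\,\Gamma(2z)(-4\pi iv)^{-2z}dz.
\]
This holds for $\Im v>0$ by Fubini's theorem, and for real $v\ne0$ by continuity. The coefficient of $|v|^{-2z}$ is $O(|F(z)/z|)$ by \eqref{Psibound}. With $N_0=N_1=N$ and $N_2=RN$, we deduce that
\begin{equation}\label{C2}
\int_\R|v^jC^{(j)}(v)|^2|v|^{4\eta-1}dv\ll N_j^2,\qquad j=0,1,2.
\end{equation}

Let $c(\xi)=C(u(\xi))$, where $u$ is $\pm\cosh$ or $\pm\sinh$. We claim that
\[
\|(1+|\xi|)c^{(j)}\|_2\ll N_j,\qquad j=0,1,2.
\]
For $|\xi|\ge1$ this follows from \eqref{C2}. On $|v|\le2$, \eqref{C1} and \eqref{C2} give $C\ll N$ and $C'\ll RN$. So for $|\xi|\le1$ the claim follows from \eqref{C1} and the formulas $c'=C'(u)u'$ and $c''=C''(u)u'^2+C'(u)u''$. In the same way, the $j$th derivative of $C(\sin\theta)$ has norm $O(N_j)$ on the circle.

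By \eqref{bessel}, $\check\Psi(t,\rho)$ is a sum of Fourier transforms of such functions $c$, and $\check\Psi(D_m)$ is a multiple of a Fourier coefficient of $C(\sin\theta)$. The interchange of integrals is justified because the truncated $\xi$-integrals in \eqref{bessel} are $O_t(1+|\log y|)$. Plancherel's theorem and Sobolev's inequality on unit intervals now give
\[
\sum_{n\ge0}(1+n)^{2j}\sup_{n\le|t|<n+1}|\check\Psi(\sigma)|^2\ll N_j^2,\qquad j=1,2.
\]
By Cauchy's inequality on dyadic ranges,
\[
\int|\check\Psi|\,d\mm\ll SN\sum_{T=2^i\ge1}\ell(T)\min(T^{1/2},RT^{-1/2})\ll SN\ell(R)R^{1/2}.\qedhere
\]
\end{proof}

By a \emph{window of length} $U$ we mean a real sequence $w$, supported on $O(U)$ consecutive integers, whose $j$th differences are $O(U^{-j})$ for $j=0,1,2$.

\begin{lem}\label{lem:hol}
Let $K\ge10$ and $1\le U\le K$. If $w$ is a window of length $U$ supported in $[-K/2,3K]$, then
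\[
\Bigl(\sum_{K\le l\le3K}\Bigl|\sum_jw(j)E(2l+2j)\Bigr|^2\Bigr)^{1/2}\ll S\,\ell(K)K^{1/2}U^{2\eta}.
\]
\end{lem}

\begin{proof}
Let $b$ be a real sequence on $[K,3K]$ with $\|b\|_2=1$. Put $\hat b(\theta)=\sum_lb(l)e^{4il\theta}$, and define $\hat w$ likewise. Define $a(k)$ by
\[
\sum_ka(k)e^{2ik\theta}=p(\theta)\hat b(\theta)\hat w(\theta),
\]
where
\[
p(\theta)=2\cos^4\theta\,(1+2\sin^2\theta)=1+\tfrac98\cos2\theta-\tfrac18\cos6\theta.
\]
Then $a$ is supported on $k\ge6$, and $a(2l)=(b*w)(l)$. Take $\phi=\sum_k(-1)^ka(k)j_{D_k}$. Since $E$ vanishes at odd integers, Theorem \ref{thm:main} gives
\[
\Bigl|\sum_lb(l)\sum_jw(j)E(2l+2j)\Bigr|\le\int|\check\Psi|\,d\mm.
\]
By \eqref{bessel}, $\phi$ has the form required in Lemma \ref{lem:key}, with
\begin{equation}\label{fhol}
f(\sin\theta)=\frac4{\cos\theta}\Im\sum_ka(k)e^{i(2k-1)\theta}.
\end{equation}
Both $\hat w$ and $\hat w'/K$ are $O(U(1+U|\sin2\theta|)^{-2})$. Using the zero of $p$ at $\pi/2$, we obtain for $0\le\theta\le\pi/2$
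\[
f(\sin\theta)\ll\frac{U|\hat b|}{(1+U\theta)^2},\qquad f'(\sin\theta)\ll\frac{U(K|\hat b|+|\hat b'|)}{(1+U\theta)^2}.
\]
So Lemma \ref{lem:key} applies with $N=U^{1/2+2\eta}$ and $R=K/U$. The result follows by duality.
\end{proof}

\begin{lem}\label{lem:maass}
Let $U$ be an integer with $2\le U\le T/10$. For each $l$ such that $[lU,(l+1)U)$ meets $[T,2T)$, let $M_l$ be the contribution to $\int L_g(1/2)^4d\omega$ of the Maass forms and Eisenstein series with $|t|$ in this interval. Then
\[
\|M\|_2\ll T^{3/2}\bigl(U^{1/2}\log^6T+U^{2\eta-1/2}S\,\ell(T)\bigr).
\]
\end{lem}

\begin{proof}
Fix an even function $V\ge0$ with $V\ge1$ on $[-1,1]$, of the form $V(t)=\int V_0(\xi)e^{2it\xi}d\xi$ with $V_0\in C_c^\infty(-1,1)$. Put
\[
h(t)=\prod_{n=0}^4\frac{t^2+(n+1/2)^2}{T^2}\sum_lM_l\bigl(V(t/U-l)+V(t/U+l)\bigr).
\]
Then $\|t^jh\|_2\ll T^jU^{1/2}\|M\|_2$ for $j\le2$. Also $h(t)=\int B(\sinh\xi)e^{2it\xi}d\xi$, where $B$ is smooth, even and supported in $|v|\le\sinh(1/U)$. Let $\phi$ be supported on $x<0$, with
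\[
\phi(-y^2)=8y\int_0^1B(v)\cos(4\pi yv)\,dv=-\frac2\pi\int_0^1B'(v)\sin(4\pi yv)\,dv.
\]
By \eqref{bessel} and Fourier inversion, $\check\phi(t,\rho)=(-1)^\rho h(t)$ and $\check\phi(D_m)=0$. The zeros of $h$ give $\int B(v)v^{2n}dv=0$ for $n\le4$. Hence $\phi(-y^2)\ll y^{11}$, and $\Phi$ is admissible in $\Re z>-11/2$, with all $e_n=0$.

Restore the shifts for a moment. Continue both sides of \eqref{rec}, as in Lemma \ref{lem:cont}, until the $\Re\alpha_j$ are close to $1/10$. Inserting \eqref{inv} in \eqref{check} on the line $\Re z=1/2$ gives $\check\Psi(\sigma_j)=\int\check\phi(\sigma)\W(\sigma,\sigma_j;\al)\,d\mu$. By \eqref{inv} and \eqref{three},
\begin{multline*}
\int\check\phi(\sigma_g)\LL_g(\al)\,d\omega+4\sum_jh\bigl(i(\tfrac12-\alpha_j)\bigr)Z_j(\al)\\
=\int\check\phi(\sigma)\MT_4^-(\sigma;\al)\,d\mu+\int\check\Psi(\sigma_g)\LL_g(\be)\,d\omega.
\end{multline*}
The three integrals are holomorphic at $\al=0$, and hence so is the sum over $j$. Averaging over a fixed small torus shows that this sum is $O(T^{-10}\sum_lM_l)$ at $\al=0$.

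Now take $\al=0$. Odd forms have vanishing central values, so the first integral is $\gg\|M\|_2^2$. By \eqref{MTbound}, the second is
\[
\ll TU\log^6T\sum_lM_l\ll T^{3/2}U^{1/2}\log^6T\,\|M\|_2.
\]
To the third we apply Lemma \ref{lem:key}, with $f=-2B'/\pi$, $N=TU^{2\eta}\|M\|_2$ and $R=T/U$.
\end{proof}

\section{Proofs of Theorem \ref{thm:ms} and Corollary \ref{cor:Delta}}

\begin{proof}[Proof of Theorem \ref{thm:ms}]
We first bound $S$. Take $\eta=1/8$ and a large integer $U$. For $K\ge10U$, apply Lemma \ref{lem:hol} to a window $w\ge0$ which is supported in $[-2U,2U]$ and is at least $1$ on $[-U,U]$. By positivity,
\[
U\sum_{K\le l\le3K}\M_4(2l)^2\le\sum_{K\le l\le3K}\Bigl(\sum_jw(j)\M_4(2l+2j)\Bigr)^2.
\]
With \eqref{MTbound} this gives
\[
\Bigl(\sum_{K\le l\le3K}\M_4(2l)^2\Bigr)^{1/2}\ll K^{1/2}\bigl(U^{1/2}\log^6K+U^{-1/4}S\,\ell(K)\bigr).
\]
Combine this with Lemma \ref{lem:maass} and \eqref{MTbound}, and sum over dyadic ranges. The range $|t|\ll U$ contributes $O_U(1)$. We obtain
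\[
S\le C_U+CU^{-1/4}S,
\]
where $C$ is absolute and $C_U$ depends only on $U$. Since $S$ is finite, a large fixed $U$ gives $S\ll1$, uniformly in $\kappa$. Letting $\kappa\to0$, we find that
\begin{equation}\label{mn}
\sum_{n<T}\mm_n^2\ll T^3\log^{12}(2T),
\end{equation}
and that Lemma \ref{lem:hol} holds for every $\eta$ with $\log^6K$ in place of $S\,\ell(K)$.

The even integers in $(k,k+G]$ are $2\lfloor k/2\rfloor+2j$, where $j$ runs over an interval depending only on $G$ and the parity of $k$. A smooth dyadic partition from each endpoint writes the indicator function of this interval as a sum of $O(\log2G)$ windows of length at most $G$. Now \eqref{ms} follows from Lemma \ref{lem:hol} with small $\eta$. The last assertion follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Delta}]
At most three applications of \eqref{ms} extend it to $G\le3K$. Summing over $G$ gives
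\[
\sum_{K<k\le2K}\ \sum_{2K<k'\le4K}|\Delta(k')-\Delta(k)|^2\ll K^{2+\epsilon}.
\]
So the root mean squares of $\Delta$ on consecutive dyadic intervals differ by $O(K^\epsilon)$. This proves the first bound.

Let $Y=|\Delta(K)|$. Since $E(j)\ge-O(\log^6(2j))$, we have $|\Delta|\ge Y/2$ at $\gg\min(K,Y/\log^6K)$ integers on one side of $K$. The first bound then gives $Y\ll K^{1/3+\epsilon}$.

For the last assertion take a real $V\in C_c^\infty(1,2)$, and put
\[
a(k)=2^{-20}\sum_j\binom{20}jV\Bigl(\frac{k-j}K\Bigr),\qquad\phi=\sum_k(-1)^ka(k)j_{D_k}.
\]
The sum in \eqref{fhol} now contains the factor $\cos^{20}\theta$. For $j\le8$ we therefore have $f^{(j)}(1)=0$ and $v^jf^{(j)}(v)\ll K(1+Kv)^{-10}$. As in \eqref{Psibound}, it follows that
\[
\Psi_\delta(-z)\ll K^{2\Re z}(1+|z|)^{-7},\qquad-3/4\le\Re z\le1/8.
\]
Move the contour in \eqref{check} to $\Re z=-3/4$. The new integral is $O(K^{-3/2}(1+|t|)^{-5/2})$, and by \eqref{mn} its integral against $\mm$ tends to zero. The measure $\mm$ vanishes on $D_1$ and on odd types. So the only relevant poles are $z=\pm it$ for $\sigma=(t,0)$, and they contribute
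\[
\tfrac12\Re\bigl(\Phi_0(it)\gamma_0(2it)\gamma_0(\tfrac12-it)^4\bigr).
\]
For fixed $t$ we have $\Phi_0(it)=(2\pi)^{1-2it}K^{2it}\widetilde V(2it)+o(1)$, where $\widetilde V(s)=\int V(v)v^{s-1}dv$. Theorem \ref{thm:main}, dominated convergence and the Riemann--Lebesgue lemma now give
\[
\sum_ka(k)E(k)=\Re\sum_j\omega_jL_{u_j}(1/2)^4q(t_j)\widetilde V(2it_j)K^{2it_j}+o(1).
\]
Here $q(t)=\pi(2\pi)^{-2it}\gamma_0(2it)\gamma_0(1/2-it)^4\ne0$, and the series converges absolutely.

Some $L_{u_j}(1/2)$ is nonzero \cite[Chapter 3]{M1}. Choose $V$ with $\widetilde V(2it_j)\ne0$ for this $j$. The series is then a nonzero almost periodic function of $\log K$, so it does not tend to zero. On the other hand, partial summation bounds the left-hand side by $O(K^{-1}\sum_{k\le3K}|\Delta(k)-c|)$ for every $c$. Cauchy's inequality completes the proof.
\end{proof}

\end{document}
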